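# Exact dual Ramsey degrees of finite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mašulović proved that finite algebras in any variety have finite small dual Ramsey degrees. For countable languages he also bounded the big dual Ramsey degree of an $n$-element algebra in the free algebra on $\omega$ generators by $n\cdot n!$. We determine the big degree exactly, for every finite algebra in every variety. It is a weighted count of maximal chains of subalgebras. We also determine the small degree exactly for every finite algebra with a Mal'cev term, and hence for all finite groups, rings and modules. It is a product of orders of relative automorphism groups.

## 1. Introduction

Algebras are nonempty and have finitary operations. The language may have any cardinality. We write $\operatorname{Epi}(B,A)$ for the set of surjective homomorphisms $B\to A$.

Let $\mathbf V$ be a variety and let $A\in\mathbf V$ be finite, with $n\ge2$ elements. (For a one-element algebra both degrees below equal $1$.) Let $F$ be the free $\mathbf V$-algebra on $x_0,x_1,\dots$. We identify a homomorphism $h\colon F\to A$ with the sequence $(h(x_i))_i$ in the product space $A^\omega$.

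* The **small dual Ramsey degree** $t_{\mathbf V}(A)$ is the least $t$ with the following property. For every finite $B\in\mathbf V$ and every $k$ there is a finite $C\in\mathbf V$ such that, for every $k$-colouring of $\operatorname{Epi}(C,A)$, there is $w\in\operatorname{Epi}(C,B)$ for which $\operatorname{Epi}(B,A)\circ w$ receives at most $t$ colours.
* The **big dual Ramsey degree** $T_{\mathbf V}(A)$ is the least $T$ such that, for every finite Borel colouring of $\operatorname{Epi}(F,A)$, there is $w\in\operatorname{Epi}(F,F)$ for which $\operatorname{Epi}(F,A)\circ w$ receives at most $T$ colours.

### Previous results

The dual Ramsey theorem for ordered algebras of Solecki [S] and Mašulović [M1] gives $t_{\mathbf V}(A)\le n!$. Mašulović [M1] proved $T_{\mathbf V}(A)\le n\cdot n!$ for countable languages. The proof of his more recent result [M2, Proposition 3.1], applied to the values of the free generators, gives
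$$T_{\mathbf V}(A)\le\sum_{i=1}^n \frac{n!}{(n-i)!}<e\cdot n!.$$
These are the best general bounds I know of.

Exact values were known for particular varieties. They include sets [GR, CS], vector spaces over finite fields [GLR, C], and, through Stone duality, Boolean algebras (Ramsey's theorem and Blass's theorem [B]). It is pointed out in [M2] that the method used there does not recover Blass's sharp bound.

### New results

A *subuniverse* is a subset closed under the operations, and $\langle X\rangle$ is the subuniverse generated by $X$. Thus $\langle\varnothing\rangle$ is empty when there are no constants. Write $K\prec L$ if $K$ is a maximal proper subuniverse of $L$. A *$K$-polynomial* is a term operation in which some arguments have been fixed to elements of $K$. For $K\prec L$ put
$$r(K,L)=\min\{\,|f(L)\setminus K| : f\text{ is a unary }K\text{-polynomial and }f(L)\not\subseteq K\,\}.$$
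The identity map is admissible, so $1\le r(K,L)\le|L\setminus K|$. Summing over all maximal chains of subuniverses, define
$$D(A)=\sum_{\langle\varnothing\rangle=K_0\prec K_1\prec\dots\prec K_m=A}\ \prod_{i=1}^m r(K_{i-1},K_i).$$

**Theorem A.** *For every variety $\mathbf V$ and every finite $A\in\mathbf V$,*
$$T_{\mathbf V}(A)=D(A)\le n!.$$
*The upper bound holds for all finite colourings with the Baire property. The lower bound is witnessed by a continuous colouring.*

Define the *radical series* of $A$ as follows. The congruence $\rho_0(A)$ is the full relation, and $\rho_{k+1}(A)$ is the meet of the lower covers of $\rho_k(A)$ in the congruence lattice. Once the series reaches $0$ it stays there. Put $A_k=A/\rho_k(A)$. For a surjective homomorphism $p\colon E\to Q$ let
$$\operatorname{Aut}(E/Q)=\{\beta\in\operatorname{Aut}E: p\beta=p\}.$$
A *Mal'cev term* is a term satisfying $m(x,y,y)=x=m(y,y,x)$, such as $xy^{-1}z$ in groups.

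**Theorem B.** *The number $t(A)=t_{\mathbf V}(A)$ is independent of $\mathbf V$ and is at most $D(A)$. If $A$ has a Mal'cev term, then*
$$t(A)=\prod_{k\ge0}|\operatorname{Aut}(A_{k+1}/A_k)|.$$

For example, the group $S_3$ has small degree $6$ and big degree $12$, where [M1] gives the bounds $720$ and $4320$. A finite $p$-group $G$ with minimal number of generators $d$ has small degree $|\mathrm{GL}_d(p)|\,|\Phi(G)|^d$. Section 6 contains these computations. I do not obtain a closed formula for the small degree of algebras without a Mal'cev term.

The invariant $r(K,L)$ is modelled on the minimal sets of tame congruence theory [HM]. Lemma 5.2 was suggested by Gaschütz's theory of complemented chief factors [G].

## 2. Ramsey tools

Let $a$ be a finite or infinite sequence in $A$. Its *pattern* $\operatorname{pat}a$ is obtained by deleting every entry that repeats an earlier entry. Its *reduct* $\operatorname{red}a$ is obtained by deleting every entry that lies in the subuniverse generated by the earlier entries.

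A surjection $u$ between initial segments of $\omega$ is *rigid* if $\min u^{-1}(i)$ increases with $i$. In that case $\operatorname{pat}(a\circ u)=\operatorname{pat}a$. We use two published theorems in the following forms.

**(GR)** (Graham–Rothschild [GR].) *For all $N,k\ge1$ there is $M$ such that every $k$-colouring of $A^M$ admits a rigid surjection $u\colon M\to N$ for which the colour of $a\circ u$, for $a\in A^N$, depends only on $\operatorname{pat}a$.*

**(PV)** (Prömel–Voigt [PV]; Carlson–Simpson [CS] for Borel colourings.) *Every finite colouring with the Baire property of the surjective sequences in $A^\omega$ admits a rigid surjection $u\colon\omega\to\omega$ for which the colour of $a\circ u$, for $a$ surjective, depends only on $\operatorname{pat}a$.*

The usual statements concern colourings of the rigid surjections onto a fixed finite chain. The sequences with a given pattern $\pi$ of length $j$ are exactly the sequences $\pi\circ v$ with $v$ a rigid surjection onto $j$. So (GR) follows by applying the usual theorem once for each pattern. For (PV), given a colouring $\chi$, apply the usual theorem to $v\mapsto(\chi(\pi\circ v))_\pi$, where $\pi$ ranges over the $n!$ enumerations of $A$.

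## 3. Big degrees: proof of Theorem A

If $K\prec L$ and $a\in L\setminus K$, then $L=\langle K\cup\{a\}\rangle$. Hence:

$$\text{every element of $L$ is the value at $a$ of a unary $K$-polynomial.}\tag{1}$$

### The lower bound

**Lemma 3.1.** *Let $K\prec L$, and let $f$ be a $j$-ary $K$-polynomial with $f(L^j)\not\subseteq K$. Then $|f(L^j)\setminus K|\ge r(K,L)$.*

*Proof.* Choose $b_1,\dots,b_j\in L$ with $f(b_1,\dots,b_j)\notin K$, and fix $a\in L\setminus K$. By (1), $b_i=f_i(a)$ for unary $K$-polynomials $f_i$. The unary polynomial $f(f_1(x),\dots,f_j(x))$ takes a value outside $K$ on $L$, so it takes at least $r(K,L)$ such values. ∎

Colour $h\in\operatorname{Epi}(F,A)$ by $\operatorname{red}h$. This is a finite colouring. It is continuous, because a finite initial segment of $h$ already generates $A$.

Let $w\in\operatorname{Epi}(F,F)$ and choose terms $g_j$ representing $w(x_j)$. The colour of $hw$ is $\operatorname{red}(h(g_j))_j$. Fix a maximal chain $K_0\prec\dots\prec K_m$. We show that $\operatorname{Epi}(F,A)\circ w$ receives at least $\prod_i r(K_{i-1},K_i)$ colours $(a_1,\dots,a_m)$ such that $\langle a_1,\dots,a_i\rangle=K_i$ for all $i$.

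Call $(a_1,\dots,a_i)$ *realised* if it generates $K_i$ and is the reduct of the values of some initial segment of $(g_j)$ under a finite partial assignment $p$ with values in $K_i$. The empty sequence is realised.

Suppose that $p$ realises $(a_1,\dots,a_i)$ and $i<m$. Put $K=K_i$ and $L=K_{i+1}$. Consider all total assignments $h\supseteq p$ with values in $L$. Some of them take a value outside $K$. Since the $g_j$ generate $F$, there is a least $j$ such that $h(g_j)\notin K$ for some such $h$.

With the variables assigned by $p$ fixed, $g_j$ is a $K$-polynomial. By Lemma 3.1 it takes at least $r(K,L)$ values $a\in L\setminus K$. By the minimality of $j$, all earlier terms have values in $K$ under all the assignments considered. So $(a_1,\dots,a_i,a)$ is realised for each of these values $a$.

Induction gives the required number of realised sequences of length $m$. Extending the corresponding assignments arbitrarily gives epimorphisms $h$ for which $hw$ has these colours. Different chains give different colours, so $T_{\mathbf V}(A)\ge D(A)$.

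### The upper bound

The first lemma lets us control patterns by controlling reducts. For a list $\ell$ of terms and $h\in A^\omega$, let $h(\ell)$ be the list of their values.

**Lemma 3.2.** *One can assign to every finite list $\ell$ of terms a finite list $\ell^*$, containing all entries of $\ell$, such that:*

1. *if $\ell$ is an initial segment of $\ell'$, then $\ell^*$ is an initial segment of $\ell'^*$;*
2. *the set of entries of $h(\ell^*)$ is $\langle h(\ell)\rangle$ for every $h$;*
3. *$\operatorname{pat}h(\ell^*)=P(\operatorname{red}h(\ell))$ for a function $P$ independent of $\ell$ and $h$.*

*Proof.* Fix terms $f_1,\dots,f_k$ representing all $n$-ary term operations of $A$. For the empty list, let $\ell^*$ be a list of closed terms naming the elements of $\langle\varnothing\rangle$.

Given $\ell^*$ and a term $g$, write $\ell^*{}^\frown g=(b_1,\dots,b_s)$. Let $(\ell^\frown g)^*$ be this list followed by all terms $f_i(b_{j_1},\dots,b_{j_n})$, in the lexicographic order of $(i,j_1,\dots,j_n)$. Property 1 is clear. Property 2 holds because a subset of $A$ has at most $n$ elements.

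We prove property 3 by induction. If $h(g)\in\langle h(\ell)\rangle$, then neither the reduct nor the pattern changes. Otherwise $h(g)$ is appended to the reduct. If some argument of $f_i(b_{j_1},\dots,b_{j_n})$ repeats the value of an earlier $b_j$, then this term repeats the value of an earlier term. So the new pattern is determined by
$$\operatorname{pat}h(b_1,\dots,b_s)=\operatorname{pat}h(\ell^*)^\frown h(g),$$
and hence by the new reduct. ∎

Next we attain all the minima $r(K,L)$ simultaneously, and uniformly in the parameters. For $c\in A^N$ let $K_c$ be the set of entries of $c$. Call $(c,L)$ a *test of length $N$* if $K_c$ is a subuniverse and $K_c\prec L$. For a term $e(x,y_1,\dots,y_N)$ put
$$e[c,L]=e(L,c)\setminus K_c.$$

**Lemma 3.3.** *There is a function $U$ with the following property. For each $N\ge0$ there is a finite list of terms $e_1,\dots,e_k$ in $x,y_1,\dots,y_N$ such that, for every test $(c,L)$ of length $N$, the first nonempty set among $e_1[c,L],\dots,e_k[c,L]$ exists, has exactly $r(K_c,L)$ elements, and equals $U(\operatorname{pat}c,L)$.*

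*Proof.* We first construct a list that satisfies everything except the condition involving $U$.

Let $\mathcal T$ be a nonempty set of tests of length $N$. Choose a term $e$ for which $\sum_{(c,L)\in\mathcal T}|e[c,L]|$ is positive and as small as possible. The term $x$ shows that a positive value occurs. We claim that each nonempty $e[c,L]$, with $(c,L)\in\mathcal T$, has size $r(K_c,L)$.

Suppose that $|e[c,L]|>r(K_c,L)$, and choose $b\in e[c,L]$. Choose a $K_c$-polynomial $f$ attaining $r(K_c,L)$, and $a\in L$ with $f(a)\notin K_c$. By (1) there is a $K_c$-polynomial $f'$ with $f'(b)=a$. Every element of $K_c$ occurs in $c$, so $f\circ f'=q(\,\cdot\,,c)$ for some term $q(x,\bar y)$. Put
$$e'(x,\bar y)=q(e(x,\bar y),\bar y).$$
For every test $(c',L')$, the map $q(\,\cdot\,,c')$ preserves $K_{c'}$, so $|e'[c',L']|\le|e[c',L']|$. Moreover $f(a)\in e'[c,L]\subseteq f(L)\setminus K_c$. Thus $e'$ gives a smaller positive sum. This contradiction proves the claim.

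Start with the set of all tests of length $N$ and choose $e_1$ as above. Remove the tests on which $e_1[c,L]$ is nonempty, and repeat until no test remains. This gives the preliminary list.

Now fix $N\ge n$, and take a preliminary list for a length $M$. Colour $c\in A^M$ by the function that sends each $L$ for which $(c,L)$ is a test to the first nonempty $e_i[c,L]$. The number of colours is bounded in terms of $A$ alone. So for large $M$, (GR) gives a rigid surjection $u\colon M\to N$ such that the colour of $c\circ u$ depends only on $\operatorname{pat}c$. Since $K_{c\circ u}=K_c$, identifying variables according to $u$ gives a list for length $N$ that satisfies the lemma with some function $U_N$.

There are only finitely many possibilities for $U_N$, so one function $U$ occurs for infinitely many $N$. A list for $N$ yields one for each $1\le N'<N$ by repeating the last parameter. Thus $U$ works for all $N\ge1$. For $N=0$ use the preliminary list, which defines $U$ on the empty pattern. ∎

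**Proposition 3.4.** *There is a sequence of terms $(g_i)_{i<\omega}$ containing every variable, such that the sequences $(h(g_i))_i$, for $h\in\operatorname{Epi}(F,A)$, are all surjective and have at most $D(A)$ different patterns.*

*Proof.* Let $S$ be the algebra of term functions $A^\omega\to A$. Its subuniverses $\langle x_0,\dots,x_{i-1}\rangle$ are finite. Refine this chain to a chain of finite subuniverses
$$\langle\varnothing\rangle=S_0\prec S_1\prec S_2\prec\cdots$$
with union $S$. Represent each element of $S$ by a term, using $x_i$ for the $i$th projection.

Each $h\in A^\omega$ defines a homomorphism $S\to A$ by evaluation. Either $h(S_j)=h(S_{j+1})$ or $h(S_j)\prec h(S_{j+1})$, since a strictly intermediate subuniverse would pull back to one between $S_j$ and $S_{j+1}$.

We define finite lists $\ell_j$ generating $S_j$. Let $\ell_0$ be empty. Given $\ell_j$, take the terms $e_1,\dots,e_k$ of Lemma 3.3 for $N=|\ell_j^*|$. Form $\ell_{j+1}$ by appending to $\ell_j$:

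* all terms $e_1(s,\ell_j^*)$ with $s\in S_{j+1}$, then all terms $e_2(s,\ell_j^*)$, and so on up to $e_k$;
* finally, all elements of $S_{j+1}$.

Fix $h\in\operatorname{Epi}(F,A)$ and put $K=h(S_j)$, $L=h(S_{j+1})$. If $K=L$, the reduct of $h(\ell_{j+1})$ equals that of $h(\ell_j)$.

If $K\prec L$, the reduct gains exactly one entry, namely the first new value outside $K$. By Lemma 3.2, $(h(\ell_j^*),L)$ is a test. Also $h(s)$ runs through $L$ as $s$ runs through $S_{j+1}$. So the new entry belongs to
$$U\bigl(P(\operatorname{red}h(\ell_j)),\,L\bigr).$$
This set has $r(K,L)$ elements, and it depends only on $L$ and the previous entries of the reduct.

For large $j$ we have $h(S_j)=A$. The final reduct therefore determines a maximal chain $K_0\prec\dots\prec K_m=A$, and each chain arises from at most $\prod_i r(K_{i-1},K_i)$ final reducts. So there are at most $D(A)$ final reducts.

Let $(g_i)$ be the union of the lists $\ell_j^*$. By Lemma 3.2 it has the required properties. ∎

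*End of the proof of Theorem A.* Take a finite colouring of $\operatorname{Epi}(F,A)$ with the Baire property. The surjective sequences form an open subset, so (PV) applies to the restricted colouring and gives a rigid surjection $u$.

Define $w\colon F\to F$ by $w(x_i)=g_{u(i)}$. Its image contains every generator, so $w$ is surjective. For $h\in\operatorname{Epi}(F,A)$ we have $hw=(h(g_i))_i\circ u$, whose colour depends only on the pattern of $(h(g_i))_i$. At most $\min\{D(A),n!\}$ patterns occur. Together with the lower bound, this proves the theorem. ∎

## 4. Small degrees as numbers of orders

All orders are linear. Let $h\colon B\to A$ be a surjection of finite sets and $<$ an order on $B$. Let $h_*(<)$ be the order on $A$ that compares least preimages. It is the pattern of the values of $h$ listed in the order $<$. We have $(gh)_*=g_*h_*$, and every order on $A$ equals $h_*(<)$ for some order $<$ on $B$.

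Put
$$\tau(A)=\max_B\ \min_{<}\ \bigl|\{h_*(<):h\in\operatorname{Epi}(B,A)\}\bigr|,$$
where $B$ ranges over the finite algebras in the language of $A$, and $<$ over the orders on $B$. The maximum is attained in the variety generated by $A$: factor $B$ by the intersection of the kernels of all $h\in\operatorname{Epi}(B,A)$, and lift an order from the quotient.

The first assertion below is an instance of the familiar principle that Ramsey degrees count expansions; compare [KPT, Section 10].

**Proposition 4.1.** *For every variety $\mathbf V\ni A$ we have $t_{\mathbf V}(A)=\tau(A)$. Moreover $\tau(A)\le D(A)$.*

*Proof.* Let $B=\{b_0<\dots<b_{N-1}\}\in\mathbf V$ be ordered so as to induce at most $\tau(A)$ orders on $A$. Given $k$, take $M$ from (GR). Let $C\in\mathbf V$ be the finite algebra of $M$-ary term operations of $B$.

Evaluation on the $M$ generators embeds $\operatorname{Epi}(C,A)$ in $A^M$. Extend a given $k$-colouring arbitrarily to $A^M$ and take $u$ from (GR). Let $w\colon C\to B$ be evaluation at $(b_{u(i)})_{i<M}$. Then $w$ is surjective, and the colour of $hw$ depends only on $h_*(<)$. Hence $t_{\mathbf V}(A)\le\tau(A)$.

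Conversely, let $B\in\mathbf V$ attain $\tau(A)$, and let $C$ witness the definition of $t_{\mathbf V}(A)$ for $B$ and $n!$ colours. Order $C$ arbitrarily and colour each $g\in\operatorname{Epi}(C,A)$ by $g_*(<)$. For the resulting $w$, the order $w_*(<)$ on $B$ induces at most $t_{\mathbf V}(A)$ orders on $A$. Hence $\tau(A)\le t_{\mathbf V}(A)$.

Finally, for the same $B$, choose $v\in\operatorname{Epi}(F,B)$ and take $(g_i)$ from Proposition 3.4. Order $B$ by first occurrence in $(v(g_i))_i$, placing any remaining elements last. For $h\in\operatorname{Epi}(B,A)$ the sequence $(hv(g_i))_i$ is surjective, so its pattern is $h_*(<)$. Hence $\tau(A)\le D(A)$. ∎

**Lemma 4.2.** *For every surjective homomorphism $p\colon A\to Q$ we have $t(A)\ge t(Q)\,|\operatorname{Aut}(A/Q)|$.*

*Proof.* Work in the variety generated by $A$. Let $B_0$ attain $\tau(Q)$. Let $B$ be the free algebra on generators $x_{b,a}$, for $(b,a)\in B_0\times A$; it is finite. Define $g\colon B\to B_0$ by $g(x_{b,a})=b$.

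For each $\varphi\in\operatorname{Epi}(B_0,Q)$ there is $h\in\operatorname{Epi}(B,A)$ with $ph=\varphi g$. Indeed, send $x_{b,a}$ to $a$ if $p(a)=\varphi(b)$, and to any element of $p^{-1}(\varphi(b))$ otherwise.

Fix any order on $B$, and let $O$ be the set of orders it induces on $A$. By the preceding paragraph, $|p_*(O)|\ge\tau(Q)$. The group $\operatorname{Aut}(A/Q)$ acts freely on $O$ and preserves each fibre of $p_*$. The inequality follows. ∎

It remains to prove the reverse inequality at each step of the radical series of a Mal'cev algebra.

## 5. Mal'cev algebras: proof of Theorem B

In this section all algebras are finite and satisfy the Mal'cev identities for a fixed term $m$.

### 5.1 Preliminaries

We use the following standard facts; see [FM], especially Chapters 4 and 5.

**(C1)** Congruences permute. Hence congruence lattices are modular, and $B/(\alpha\wedge\beta)$ is the fibre product of $B/\alpha$ and $B/\beta$ over $B/(\alpha\vee\beta)$. A surjective homomorphism $h$ maps a congruence $\theta$ to a congruence $h(\theta)$, and maps each $\theta$-class onto an $h(\theta)$-class.

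**(C2)** The commutator is symmetric, distributes over joins, and satisfies $[\alpha,\beta]\le\alpha\wedge\beta$. For surjective $h$ we have $h([\alpha,\beta])=[h(\alpha),h(\beta)]$.

**(C3)** A congruence $\theta$ is abelian, meaning $[\theta,\theta]=0$, exactly when the following holds. With any choice of a zero in each class, the classes are abelian groups on which $m(x,y,z)=x-y+z$, and every basic operation is affine on each product of classes.

**Lemma 5.1.** *If $h\colon B\to A$ is a surjective homomorphism, then $h(\rho_k(B))=\rho_k(A)$ for all $k$.*

*Proof.* Write $\operatorname{rad}\theta$ for the meet of the lower covers of $\theta$, and let $\kappa=\ker h$. The interval from $\operatorname{rad}\theta$ to $\theta$ is a complemented modular lattice, so each of its elements is a meet of lower covers of $\theta$. (The empty meet is $\theta$.)

Hence the lower covers of $\theta$ that contain $\theta\wedge\kappa$ have meet $\operatorname{rad}\theta\vee(\theta\wedge\kappa)$. Joining with $\kappa$ maps the interval from $\theta\wedge\kappa$ to $\theta$ isomorphically onto the interval from $\kappa$ to $\theta\vee\kappa$. So $\operatorname{rad}h(\theta)=h(\operatorname{rad}\theta)$, and the lemma follows by induction. ∎

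An *extension* of $Y$ is a surjective homomorphism $E\to Y$. It is *simple* if its kernel is an atom of the congruence lattice, and *abelian* if its kernel is abelian. We describe abelian extensions by the usual modules and factor sets.

Suppose we are given finite abelian groups $V_y$ for $y\in Y$. Suppose also that for each basic operation $f$ and each tuple $\bar y=(y_1,\dots,y_j)$ of its arguments we are given a group homomorphism and an element
$$f_{\bar y}\colon V_{y_1}\oplus\dots\oplus V_{y_j}\to V_{f(\bar y)},\qquad c(f,\bar y)\in V_{f(\bar y)}.$$
Let $V\rtimes_cY$ be the algebra of pairs $(y,v)$, with $v\in V_y$, whose operations are
$$f\bigl((y_1,v_1),\dots,(y_j,v_j)\bigr)=\bigl(f(\bar y),\ f_{\bar y}(\bar v)+c(f,\bar y)\bigr).$$
We call $V=(V_y,f_{\bar y})$ a *$Y$-module* if $V\rtimes_0Y$ satisfies the Mal'cev identities.

By (C3), every abelian extension $E\to Y$ has the form $V\rtimes_cY$. Here $V$ is a module, because subtraction maps $E\times_YE$ homomorphically onto $V\rtimes_0Y$.

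A module homomorphism is a family of group homomorphisms commuting with the maps $f_{\bar y}$. Submodules, quotients and finite direct sums are formed fibrewise. Modules form an abelian category whose objects have finite length, so the usual facts about semisimple modules apply.

A *section* of $V$ is a function $u$ with $u(y)\in V_y$. Its *coboundary* is
$$\partial u(f,\bar y)=f_{\bar y}(u(y_1),\dots,u(y_j))-u(f(\bar y)).$$
A *derivation* is a section with $\partial u=0$. Changing the zeros in the fibres changes $c$ by a coboundary. An abelian extension is *split* if $c$ is a coboundary. We need three elementary facts.

**(E1)** *The congruences below the kernel of $V\rtimes_cY\to Y$ correspond to the submodules of $V$. The homomorphisms $V\rtimes_cY\to W\rtimes_dY$ over $Y$ are the maps*
$$(y,v)\mapsto(y,\lambda v+u(y))$$
*with $\lambda$ a module homomorphism and $\lambda c=d+\partial u$.*

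Indeed, compatibility with $x-y+z$ makes a congruence a coset partition on each fibre, and makes a homomorphism affine on each fibre. The remaining conditions express compatibility with the basic operations.

**(E2)** *If $V$ is simple, a subalgebra of $V\rtimes_cY$ that meets every fibre is either the whole algebra or the graph of a section. In the second case the extension splits.*

The fibres of the subalgebra are closed under $x-y+z$, so they are cosets of subgroups. These subgroups form a submodule. If this submodule is zero, the subalgebra is the graph of a section $u$, and $c+\partial u=0$.

**(E3)** *Let $\varphi\colon Y\to Q$ be a surjective homomorphism. Define the pullback of a $Q$-module $V$ by $(\varphi^*V)_y=V_{\varphi(y)}$. Every submodule of a pullback, and every homomorphism between pullbacks, is itself pulled back from $Q$. In particular, pullback preserves simplicity and semisimplicity.*

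If $\varphi(y)=\varphi(y')$, then $m((y,v),(y,0),(y',0))=(y',v)$ in $\varphi^*V\rtimes_0Y$. Submodules and module homomorphisms respect this term, so they agree over $y$ and $y'$.

From now on we use the same letter for a module and its pullbacks.

### 5.2 An order adapted to all derivations

**Lemma 5.2.** *Every algebra $Y$ has an order with the following property. Let $\varphi\colon Y\to Q$ be a surjective homomorphism and put $s(q)=\min\varphi^{-1}(q)$. If $V$ is a semisimple $Q$-module and $z$ is a derivation of $Y$ into $V$, then $z\circ s$ is a derivation of $Q$ into $V$.*

*Proof.* Choose a maximal chain of congruences $1=\theta_0>\theta_1>\dots>\theta_l=0$ from the top down, and put $Y_j=Y/\theta_j$. Use the following rule: *whenever possible, choose the lower cover $\theta_j$ so that $Y_j\to Y_{j-1}$ is a split abelian extension.*

At each abelian step write $Y_j=V_j\rtimes_{c_j}Y_{j-1}$, with $c_j=0$ if the step splits. Let $z_j(y)$ be the $V_j$-coordinate of the image of $y$ in $Y_j$. At a split step, $z_j$ is a derivation of $Y$.

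Order every fibre of every map $Y_j\to Y_{j-1}$, putting zero first at the abelian steps. Order $Y$ lexicographically: compare two elements at the least $j$ for which their images in $Y_j$ differ.

To verify the property we may assume that $V$ is simple. Let $\kappa=\ker\varphi$. We use induction on the least $j$ such that $z$ is constant on the classes of $\kappa\wedge\theta_j$. If $j=0$, then $z$ is the pullback of a derivation of $Q$, and that derivation is $z\circ s$.

Let $j>0$, and put
$$\alpha=\kappa\wedge\theta_{j-1},\qquad X=Y/\alpha,\qquad X'=Y/(\kappa\wedge\theta_j).$$
By the minimality of $j$ we have $\alpha\not\le\theta_j$, so $\alpha\vee\theta_j=\theta_{j-1}$. By (C1),
$$X'=X\times_{Y_{j-1}}Y_j,\tag{2}$$
and $X'\to X$ is simple.

The derivation $z$ defines a homomorphism $X'\to V\rtimes_0X$ over $X$ which does not factor through $X$. It is injective because $X'\to X$ is simple, and it is surjective by (E2). So $X'\to X$ is abelian.

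By (C2), $Y_j\to Y_{j-1}$ is then abelian too, and (2) becomes $X'=V_j\rtimes_{c_j}X$. By (E1),
$$z=\psi z_j+u,$$
where $\psi\colon V_j\to V$ is an isomorphism of $X$-modules and $u$ is constant on $\alpha$-classes.

The derivation $\psi^{-1}z$ defines a homomorphism $Y\to V_j\rtimes_0Y_{j-1}$ over $Y_{j-1}$. Its image is not the graph of a section, since $z$ is nonconstant on some $\alpha$-class. By (E2) it is surjective. Thus a split abelian step was available when $\theta_j$ was chosen, and by our rule step $j$ splits. Therefore $z_j$ is a derivation, and so is $u$.

Finally let $y=s(q)$. By (2), the $\alpha$-class of $y$ contains an element on which $z_j$ vanishes. All elements of this class lie over $q$ and have the same image in $Y_{j-1}$. The minimality of $y$ forces $z_j(y)=0$. Hence $z\circ s=u\circ s$, and the induction hypothesis applies to $u$. ∎

### 5.3 The last layer of the radical series

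**Proposition 5.3.** *Suppose that $\rho_{k+1}(A)=0$, and let $p\colon A\to Q=A/\rho_k(A)$ be the quotient map. Every algebra $B$ has an order $<$ such that, whenever $h,h'\in\operatorname{Epi}(B,A)$ and $ph=ph'$, the orders $h_*(<)$ and $h'_*(<)$ lie in the same orbit of $\operatorname{Aut}(A/Q)$.*

*Proof.* By Lemma 5.1 all epimorphisms $B\to A$ factor through $B/\rho_{k+1}(B)$. Since orders can be lifted, we may assume that $\rho_{k+1}(B)=0$.

Put $\rho=\rho_k(B)$ and $Y=B/\rho$, so that $\rho_k(Y)=0$. Order $Y$ as in Lemma 5.2. Two maps $h,h'$ as in the statement induce the same surjection $\varphi\colon Y\to Q$. Let $s(q)=\min\varphi^{-1}(q)$. The orders on $B$ and its factors defined below do not depend on $h$ or $h'$.

**Step 1: separating the abelian and nonabelian parts.**

Choose an irredundant family of lower covers $\sigma_i$ of $\rho$ with meet $0$. By (C1), $B$ is the fibre product over $Y$ of the simple extensions $E_i=B/\sigma_i$. Let $\alpha_i$ be the kernel of the projection that omits the $i$th factor. The $\alpha_i$ are independent atoms with join $\rho$, and $\alpha_i$ is abelian exactly when $E_i\to Y$ is. We claim:

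$$\text{if $\gamma\le\rho$ and $\alpha_i$ is nonabelian, then $\alpha_i\le\gamma$ or $\gamma\le\sigma_i$.}\tag{3}$$

Indeed, if $\alpha_i\not\le\gamma$, then $[\gamma\vee\sigma_i,\alpha_i]=0$ by (C2). So $\gamma\vee\sigma_i\ne\rho$, which means $\gamma\le\sigma_i$.

Let $\alpha$ be the join of the abelian $\alpha_i$, and let $\eta$ be the join of the others. By (C2) and (3), $\eta=[\rho,\rho]$ and $\alpha$ is the largest abelian congruence below $\rho$. We have
$$B=B^{\rm n}\times_YB^{\rm a},$$
where $B^{\rm n}=B/\alpha$ is the fibre product of the nonabelian factors and $B^{\rm a}=B/\eta$ is that of the abelian factors. In the same way $A=A^{\rm n}\times_QA^{\rm a}$, with corresponding congruences $\alpha_A$ and $\eta_A$.

By Lemma 5.1 and (C2), $h(\eta)=\eta_A$ and $h(\alpha)\le\alpha_A$. So $h$ is the fibre product of maps $h^{\rm n}\colon B^{\rm n}\to A^{\rm n}$ and $h^{\rm a}\colon B^{\rm a}\to A^{\rm a}$. By (C1), each of them maps the fibre over $y$ onto the fibre over $\varphi(y)$. The same holds for $h'$.

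We shall order the fibres of $B^{\rm n}$ and $B^{\rm a}$. We then order $B$ first by the $Y$-coordinate, next by the $B^{\rm n}$-coordinate, and last by the $B^{\rm a}$-coordinate.

The least preimage of an element over $q$ lies over $s(q)$. So $h_*(<)$ first compares images in $Q$, by an order that depends only on $\varphi$. Within the fibre over $q$, it is the lexicographic product of the orders induced on $A^{\rm n}_q$ and $A^{\rm a}_q$ from the fibres over $s(q)$.

It therefore suffices to find automorphisms of $A^{\rm n}$ and $A^{\rm a}$ over $Q$ that carry these fibre orders for $h$ to those for $h'$.

**Step 2: the nonabelian part.**

Identify the factors of $B^{\rm n}$ that are isomorphic over $Y$, and list equal factors consecutively. Order the fibres of each factor, using the same orders for equal factors. Order the fibres of $B^{\rm n}$ lexicographically.

By (3), every congruence below the kernel of $B^{\rm n}\to Y$ is the kernel of a projection onto a subproduct $E_J$. So the surjection $B^{\rm n}\to Y\times_QA^{\rm n}$ given by $h$ is a projection onto some $E_J$, followed by an isomorphism over $Y$. Similarly $h'$ gives $E_{J'}\cong Y\times_QA^{\rm n}$.

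Again by (3), the simple quotient extensions of a subproduct are exactly its coordinate projections. Hence $J$ and $J'$ contain the same number of factors of each isomorphism type. The increasing bijection $J\to J'$ therefore identifies $E_J$ and $E_{J'}$ with a single extension $E\to Y$. Both projections induce the lexicographic order on the fibres of $E$.

Thus $h^{\rm n}$ and $h'^{\rm n}$ induce surjections $g,g'\colon E\to A^{\rm n}$. Let $\kappa,\kappa'$ be their kernels, and let $\varepsilon$ be the kernel of $E\to Y$. Then
$$\kappa\wedge\varepsilon=\kappa'\wedge\varepsilon=0,\qquad \kappa\vee\varepsilon=\kappa'\vee\varepsilon=\ker(E\to Q).$$
By (C2), $[\kappa\vee\kappa',\varepsilon]=0$. So $(\kappa\vee\kappa')\wedge\varepsilon$ is abelian, and it is $0$ by (3). Modularity gives
$$\kappa\vee\kappa'=(\kappa\vee\kappa')\wedge(\kappa\vee\varepsilon)=\kappa.$$
By symmetry $\kappa=\kappa'$. Hence $g'=\beta g$ for some $\beta\in\operatorname{Aut}(A^{\rm n}/Q)$, and $\beta$ is the required automorphism.

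**Step 3: the form of the maps on the abelian part.**

The module of $B^{\rm a}\to Y$ is semisimple. Decompose it as $S\oplus R$, with $S$ as large as possible subject to the $S$-component of the factor set being a coboundary. After changing zeros,
$$B^{\rm a}=(S\oplus R)\rtimes_cY,\qquad c\text{ taking values in }R.$$
This decomposition has the following property:

$$\text{if $\lambda$ maps $R$ to a semisimple module and $\lambda c$ is a coboundary, then $\lambda=0$.}\tag{4}$$

To see this, write $R=R_1\oplus\ker\lambda$. By semisimplicity the projection onto $R_1$ factors through $\lambda$. So the $R_1$-component of $c$ is a coboundary, and $R_1=0$ by the maximality of $S$.

In the same way write $A^{\rm a}=(S_A\oplus R_A)\rtimes_dQ$, where $d$ takes values in $R_A$ and satisfies the analogue of (4) over $Q$. By (E1),
$$h^{\rm a}(y,a,b)=\bigl(\varphi(y),\ \nu a+\nu_0b+z(y),\ \mu a+\lambda b+u(y)\bigr),$$
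where $\nu,\nu_0,\mu,\lambda$ are homomorphisms of $Y$-modules and
$$\nu_0c=\partial z,\qquad \lambda c=d+\partial u.$$
By (4), $\nu_0=0$. Hence $z$ is a derivation and $\nu\colon S\to S_A$ is surjective.

We claim that $\lambda\colon R\to R_A$ is also surjective. Otherwise, by (E3), there is a homomorphism $\xi$ from $R_A$ onto a simple $Q$-module $V$ with $\xi\lambda=0$. The algebra $H=V\rtimes_{\xi d}Q$ is a quotient of $A$ over $Q$, and it does not split, by (4) for $d$.

Since $\xi\lambda=0$, the equation $\xi d+\partial(\xi u)=0$ holds over $Y$. So $y\mapsto(\varphi(y),\xi u(y))$ is a homomorphism $Y\to H$, and it is surjective by (E2). As $\rho_k(Y)=0$, Lemma 5.1 gives $\rho_k(H)=0$. But Lemma 5.1 applied to $A\to H$ shows that $\rho_k(H)$ is the nonzero kernel of $H\to Q$. This contradiction proves the claim.

Use primes for the data of $h'$. From $(\lambda-\lambda')c=\partial(u-u')$ and (4) we obtain that $\lambda=\lambda'$ and that $u-u'$ is a derivation. Write $\bar z=z\circ s$, $\bar u=u\circ s$, and similarly for $h'$. Lemma 5.2 gives, over $Q$,
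$$\partial\bar z=\partial\bar z'=0,\qquad\partial\bar u=\partial\bar u'.\tag{5}$$

**Step 4: ordering the abelian part.**

Write $S=V_1\oplus\dots\oplus V_l$ with each $V_i$ simple, identifying isomorphic summands and listing them consecutively. Order each fibre of each $V_i$ with zero first, using the same orders for equal summands. Order $S_y$ lexicographically and $R_y$ arbitrarily. Order $B^{\rm a}_y=S_y\times R_y$ lexicographically.

As in the construction of an echelon form, put
$$J=\{i:\nu(V_i)\not\subseteq\nu(V_{i+1}\oplus\dots\oplus V_l)\},\qquad S_J=\bigoplus_{i\in J}V_i.$$
Since the $V_i$ are simple, $\nu$ maps $S_J$ isomorphically onto $S_A$. Let $\sigma\colon S_A\to S_J$ be the inverse.

In each fibre, $\sigma a$ is the least $\nu$-preimage of $a$. Indeed, a nonzero coordinate at $i\notin J$ can be replaced by zero, with compensation in later coordinates, and this produces a smaller preimage.

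Define $J'$ and $\sigma'$ from $\nu'$ in the same way. Since $S_J\cong S_{J'}$, the increasing bijection $J\to J'$ matches equal summands. It gives an isomorphism $\iota\colon S_J\to S_{J'}$ that preserves the fibre orders. Put $\gamma=\nu'\iota\sigma$, so that $\sigma'\gamma=\iota\sigma$. By (E3), $\gamma$ is an automorphism of the $Q$-module $S_A$, and $\mu\sigma$ and $\mu'\sigma'$ are homomorphisms of $Q$-modules.

Define
$$\Theta(q,a,b)=\bigl(q,\ a+\bar z(q),\ b+\mu\sigma a+\bar u(q)\bigr),$$
and define $\Theta'$ from the primed data. By (E1) and (5), both $\Theta$ and $\Theta'$ are isomorphisms
$$(S_A\oplus R_A)\rtimes_{d+\partial\bar u}Q\longrightarrow A^{\rm a}.$$
The map $\Gamma(q,a,b)=(q,\gamma a,b)$ is an automorphism of their common domain, because its factor set takes values in $R_A$. Hence
$$\beta=\Theta'\,\Gamma\,\Theta^{-1}\in\operatorname{Aut}(A^{\rm a}/Q).$$

Let $y=s(q)$. Since $\lambda$ is surjective, the least $h^{\rm a}$-preimage of $\Theta(q,a,b)$ over $y$ is
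$$\bigl(y,\ \sigma a,\ \min\lambda_y^{-1}(b)\bigr).$$
Since $\lambda'=\lambda$, the least $h'^{\rm a}$-preimage of $\beta\Theta(q,a,b)=\Theta'(q,\gamma a,b)$ over $y$ is
$$\bigl(y,\ \iota\sigma a,\ \min\lambda_y^{-1}(b)\bigr).$$
As $\iota$ preserves order, $\beta$ carries the fibre orders for $h$ to those for $h'$. This completes the proof. ∎

### 5.4 End of the proof of Theorem B

The first sentence of the theorem is Proposition 4.1. For the formula we may therefore work in the variety defined by the two Mal'cev identities. By Lemma 5.1 and induction on the length of the radical series, it suffices to show that
$$t(A)=t(Q)\,|\operatorname{Aut}(A/Q)|$$
in the situation of Proposition 5.3. Lemma 4.2 gives the inequality $\ge$.

Let $B$ be a finite algebra in this variety. Choose $C$ witnessing the definition of $t(Q)$ for $B$ and $n!$ colours, and order $C$ as in Proposition 5.3.

Colour $\psi\in\operatorname{Epi}(C,Q)$ by the $\operatorname{Aut}(A/Q)$-orbit of $h_*(<)$, where $h\in\operatorname{Epi}(C,A)$ is any map with $ph=\psi$. By Proposition 5.3 this does not depend on $h$. If there is no such $h$, use an arbitrary orbit.

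There is $w\in\operatorname{Epi}(C,B)$ such that $\operatorname{Epi}(B,Q)\circ w$ receives at most $t(Q)$ colours. Give $B$ the order $w_*(<)$. For $h\in\operatorname{Epi}(B,A)$, the induced order $(hw)_*(<)$ belongs to the orbit that colours $phw$. So this order on $B$ induces at most $t(Q)\,|\operatorname{Aut}(A/Q)|$ orders on $A$. Proposition 4.1 gives the inequality $\le$. ∎

## 6. Examples

Neither degree depends on the variety, so we write $T(A)$ and $t(A)$. We use repeatedly that $f(L)\setminus K$ is invariant under every automorphism of $L$ that fixes $K$ pointwise.

**Sets.** There are $n!$ maximal chains and every $r(K,L)$ equals $1$. So the general bound $T(A)\le n!$ is attained.

**Boolean algebras.** Let $A$ have $m$ atoms. If $K\prec L$, then $L$ splits one atom $a$ of $K$ in two. The polynomial $x\wedge a$ gives $r(K,L)\le2$. The automorphism exchanging the two new atoms gives $r(K,L)\ge2$. The partition lattice has $\prod_{i=2}^m\binom i2$ maximal chains, so
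$$T(A)=2^{m-1}\prod_{i=2}^m\binom i2=m!\,(m-1)!.$$
This is the sharp value in Blass's theorem [B] for ordered $m$-tuples of distinct points of the Cantor set.

**Nilpotent groups.** Let $G$ be nilpotent of order $\prod_pp^{e_p}$, and let $c(G)$ be its number of composition series. If $K\prec L$, then $K$ is normal of prime index $p$ in $L$. A power map projects $L$ onto its Sylow subgroup $L_p$, so $r(K,L)\le|L_p|-|K_p|$.

Conversely, a $K$-polynomial that does not map $L$ into $K$ has exponent sum in $x$ prime to $p$. By induction along a central series, it induces a permutation of the quotient $L_p$ of $L$. Hence $r(K,L)=|L_p|-|K_p|$, and
$$T(G)=c(G)\prod_p(p-1)^{e_p}\,p^{e_p(e_p-1)/2}.$$
For $G=\mathbb F_p^d$ this is $|\mathrm{GL}_d(p)|$, in agreement with Carlson's theorem [C].

**Small degrees of $p$-groups.** The radical series of a $p$-group $G$ is given by $N_0=G$ and $N_{k+1}=N_k^p[N_k,G]$. If $G/\Phi(G)\cong\mathbb F_p^d$, the first factor in Theorem B is $|\mathrm{GL}_d(p)|$. For $k\ge1$ the relative automorphisms are the maps $g\mapsto g\,z(g)$ with $z\in\operatorname{Hom}(G,N_k/N_{k+1})$. There are $|N_k/N_{k+1}|^d$ of them. Thus
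$$t(G)=|\mathrm{GL}_d(p)|\,|\Phi(G)|^d.$$
For instance, $t(\mathbb Z/p^2)=p(p-1)$ while $T(\mathbb Z/p^2)=p(p-1)^2$.

**The group $S_3$.** We have $r(1,C_2)=1$ and $r(1,C_3)=2$. Invariance under conjugation by the subgroup gives $r(C_3,S_3)=3$ and $r(C_2,S_3)\ge2$, and the polynomial $x^2$ attains the latter bound. Hence
$$T(S_3)=3\cdot(1\cdot2)+2\cdot3=12.$$
The radical series is $S_3>C_3>1$, so $t(S_3)=1\cdot6=6$.

## References

[B] A. Blass, A partition theorem for perfect sets, *Proc. Amer. Math. Soc.* 82 (1981), 271–277.

[C] T. J. Carlson, An infinitary version of the Graham–Leeb–Rothschild theorem, *J. Combin. Theory Ser. A* 44 (1987), 22–33.

[CS] T. J. Carlson and S. G. Simpson, A dual form of Ramsey's theorem, *Adv. Math.* 53 (1984), 265–290.

[FM] R. Freese and R. McKenzie, *Commutator Theory for Congruence Modular Varieties*, London Math. Soc. Lecture Note Ser. 125, Cambridge University Press, 1987.

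[G] W. Gaschütz, Praefrattinigruppen, *Arch. Math.* 13 (1962), 418–426.

[GLR] R. L. Graham, K. Leeb and B. L. Rothschild, Ramsey's theorem for a class of categories, *Adv. Math.* 8 (1972), 417–433.

[GR] R. L. Graham and B. L. Rothschild, Ramsey's theorem for $n$-parameter sets, *Trans. Amer. Math. Soc.* 159 (1971), 257–292.

[HM] D. Hobby and R. McKenzie, *The Structure of Finite Algebras*, Contemp. Math. 76, American Mathematical Society, 1988.

[KPT] A. S. Kechris, V. G. Pestov and S. Todorcevic, Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups, *Geom. Funct. Anal.* 15 (2005), 106–189.

[M1] D. Mašulović, Dual Ramsey properties for classes of algebras, arXiv:2104.01837.

[M2] D. Mašulović, Big Ramsey combinatorics of the Cantor set and a simple proof of Blass' perfect set theorem, arXiv:2602.18836.

[PV] H. J. Prömel and B. Voigt, Baire sets of $k$-parameter words are Ramsey, *Trans. Amer. Math. Soc.* 291 (1985), 189–201.

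[S] S. Solecki, A Ramsey theorem for structures with both relations and functions, *J. Combin. Theory Ser. A* 117 (2010), 704–714.
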